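\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[Lemma]{Example}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathbb{F}}

\title{On finding Hall subgroups of permutation groups\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Kantor's polynomial-time Sylow theorem to Hall subgroups of arbitrary permutation groups. In polynomial time one can decide whether a $\pi$-Hall subgroup exists, find one and its normalizer, test conjugacy, and, in a $D_\pi$-group, embed a given $\pi$-subgroup into a $\pi$-Hall subgroup. We also show that counting the classes of $\pi$-Hall subgroups is $\#$P-hard, and that without $D_\pi$ the embedding problem is NP-complete.
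\end{abstract}

\section{Introduction}

Throughout, groups are finite, $\pi$ is a set of primes, and $\pi'$ is its complement. We write $\pi(G)$ for the set of prime divisors of $|G|$. A subgroup $H$ of $G$ is a \emph{$\pi$-Hall subgroup} when every prime divisor of $|H|$ lies in $\pi$ and no prime divisor of $|G:H|$ does. Let $k_\pi(G)$ be the number of classes of conjugate $\pi$-Hall subgroups of $G$. In the notation of P.~Hall \cite{Hall}, $G\in E_\pi$ means that $k_\pi(G)\ge1$, and $G\in C_\pi$ means that $k_\pi(G)=1$. If, in addition to $C_\pi$, every $\pi$-subgroup lies in a $\pi$-Hall subgroup, then $G\in D_\pi$.

W.~M.~Kantor \cite{K85,K90} proved that Sylow's theorem holds in polynomial time. Given generators of $G\le\Sym_n$, one can find a Sylow subgroup, conjugate it to another one, embed a given $p$-subgroup into a Sylow subgroup, and find a Sylow normalizer. For Hall subgroups, polynomial-time algorithms have been known since the 1980s in the solvable case \cite{KT}. For arbitrary groups the problem has, to our knowledge, remained open, even in its weakest form of testing $E_\pi$. That form is the case of the class $E_\pi$ in a general problem of V.~I.~Murashka \cite[Problem~1]{Mur1}, which asks whether membership in a given class of groups can be tested in polynomial time.

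The difficulty is that Hall subgroups of a nonsolvable group may be absent, or may form exponentially many classes, and the composition factors do not determine which happens. Our main tool is the theorem of D.~O.~Revin and E.~P.~Vdovin \cite{RV} that a simple group has a bounded number of classes of conjugate $\pi$-Hall subgroups. With its help (and so by using the classification of finite simple groups) we solve the problem. In the following statement groups are given by generators, and $\pi$ is part of the input and is given by its members not exceeding~$n$.

\begin{Theo}\label{Main}
Let $N\unlhd G\le\Sym_n$ and $X=G/N$. Each of the following problems can be solved in deterministic polynomial time:
\begin{itemize}
\item[\rm(a)] decide whether $X\in E_\pi$ and, if so, find a $\pi$-Hall subgroup of $X$;
\item[\rm(b)] given $\pi$-Hall subgroups $H_1,H_2$ of $X$, find $N_X(H_1)$, decide whether $H_1$ and $H_2$ are conjugate and, if so, find a conjugating element;
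\item[\rm(c)] given a positive integer $m$ in unary, find $\min\{m,k_\pi(X)\}$ pairwise nonconjugate $\pi$-Hall subgroups of $X$;
\item[\rm(d)] if $X\in D_\pi$, find a $\pi$-Hall subgroup containing a given $\pi$-subgroup of $X$.
\end{itemize}
\end{Theo}

For $|\pi|=1$ this is Kantor's theorem, which we use in the proof. In general, Theorem~\ref{Main} shows that whenever the analogue of Sylow's theorem for $\pi$ holds in a permutation group, it holds in polynomial time. The hypothesis of (d) can be read off from the composition factors by \cite[Theorem~7.7]{RV06} and the arithmetic criterion of \cite{Rev08}. We make no attempt to optimize exponents.

The parameter $m$ in (c) cannot be dropped.

\begin{ex}\label{Ex}
The following construction is that of \cite[Example~1.2]{RV}. Let $k_\pi(Z)=k$ and let $Q\le\Sym(\Delta)$ be a $\pi'$-group. All $\pi$-Hall subgroups of $Z\wr Q$ lie in the base group, so their classes correspond to the orbits of $Q$ on $\{1,\dots,k\}^\Delta$. For $\pi=\{2,3\}$ and $Z=\SL_3(2)\le\Sym_7$ we have $k=2$. Taking $Q=1$ gives a group of degree $n$ with $2^{n/7}$ classes.
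\end{ex}

The same construction shows that Theorem~\ref{Main} cannot be strengthened in two natural directions, unless $\mathrm{P}=\mathrm{NP}$.

\begin{Theo}\label{Hard}
Fix a set $\pi$ with $E_\pi\ne C_\pi$, for instance $\pi=\{2,3\}$. Then the following statements hold for permutation groups $G$:
\begin{itemize}
\item[\rm(a)] computing $k_\pi(G)$ is $\#\mathrm{P}$-hard;
\item[\rm(b)] deciding whether a given $\pi$-subgroup of $G\in E_\pi$ lies in a $\pi$-Hall subgroup is $\mathrm{NP}$-hard. If $\pi$ is finite, this problem is $\mathrm{NP}$-complete.
\end{itemize}
\end{Theo}

If $E_\pi=C_\pi$, then Theorem~\ref{Main}(a) computes $k_\pi(G)$. So the complexity of the counting problem is determined for every $\pi$.

Let $\sigma$ be a partition of $\pi(X)$. A subgroup $A$ of $X$ is \emph{$\sigma$-permutable} if, for every $\sigma_i\in\sigma$, there is a $\sigma_i$-Hall subgroup of $X$ all of whose conjugates permute with $A$. A polynomial-time test for this property is given in \cite[Theorem~2(4)]{Mur2} for $\sigma$-solvable groups. We remove that restriction.

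\begin{Cor}\label{Recogn}
For $X$ as in Theorem~{\rm\ref{Main}}, one can decide in polynomial time whether $X\in E_\pi$, whether $X\in C_\pi$, and whether a given subgroup of $X$ is $\sigma$-permutable.
\end{Cor}

We now describe the closest earlier work.

Kantor and Taylor \cite{KT} treated Hall subgroups of solvable groups and gave a version of the Schur--Zassenhaus theorem. Kantor and Luks \cite{KL} carried the known polynomial-time algorithms over to quotient groups. Luks and Miyazaki \cite{LM} showed how to find normalizers inside solvable groups, and the case $2\in\pi$ of Theorem~\ref{Main}(b) follows quickly from their result.

Revin and Vdovin reduced $E_\pi$ and $C_\pi$ to conditions on almost simple groups in \cite{RVex} and \cite{RVconj}. We use a lifting theorem from \cite{RVex}, which is itself a consequence of the theorem on the number of classes. Eick and Hulpke \cite{EH} gave a practical algorithm that finds representatives of all classes of Hall subgroups. By Example~\ref{Ex}, no algorithm with that output runs in polynomial time.

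Like these authors, we lift Hall subgroups through a normal series. The bound on the number of classes makes the possible lifts the vertices of a connected graph of small valency, and we search this graph up to conjugacy without ever listing it (Section~4). The same bound, together with the classification in \cite{RV}, deals with the simple groups (Section~5). Embedding requires a separate argument (Section~6).

\section{Notation and preliminary results}

A \emph{section} is a group $G/N$, where $N\unlhd G\le\Sym_n$ are given by generators. Its subgroups are given by their preimages, so subgroups and quotients of sections are sections with the same $n$. After every step generating sets are reduced to at most $n^2$ elements. A chain of subgroups in a section has length at most $\log_2 n!$.

A group has an \emph{ordered Sylow tower} if, for every prime $s$, it has a normal Hall subgroup for the set of primes $\ge s$. This property passes to subgroups.

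For classical groups we follow \cite{KlLi}. Thus $V$ is the natural module, $\F_q$ is the base field, $p$ is its characteristic, $I(V)$ is the group of isometries, and the simple group is $\mathrm{P}\Omega(V)$. In the linear case the form is zero and the word ``nondegenerate'' should be ignored. Orthogonal groups of odd dimension have $q$ odd. We call a nonabelian simple group \emph{large} if it is $\Alt_d$ with $d\ge9$ or a classical group with $\dim V\ge13$, and \emph{small} otherwise.

\begin{Lemma}\label{Basic}
Let $A\unlhd X$.
\begin{itemize}
\item[\rm(a)] If $H$ is a $\pi$-Hall subgroup of $X$, then $H\cap A$ and $HA/A$ are $\pi$-Hall subgroups of $A$ and $X/A$.
\item[\rm(b)] If $X/A$ is a $\pi$-group, then $H\mapsto H\cap A$ induces a bijection from the classes of $\pi$-Hall subgroups of $X$ to the $X$-invariant classes of $\pi$-Hall subgroups of $A$. In general, $k_\pi(X)\le k_\pi(A)\,k_\pi(X/A)$.
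\item[\rm(c)] {\rm\cite[Corollary~9]{RVex}} If $X\in E_\pi$, then every $\pi$-Hall subgroup of $X/A$ is the image of a $\pi$-Hall subgroup of $X$.
\item[\rm(d)] {\rm\cite[Theorem~7.7]{RV06}} $X\in D_\pi$ if and only if $A\in D_\pi$ and $X/A\in D_\pi$.
\item[\rm(e)] {\rm\cite{VMR}} If $X\in D_\pi$ and $M\le X$ contains a $\pi$-Hall subgroup of $X$, then $M\in D_\pi$.
\end{itemize}
\end{Lemma}

\begin{proof}
Statement (a) is \cite[Lemma~1]{Hall}, and (b) is also known (compare \cite[Lemma~2.1]{RV}). We recall the argument. If $X/A$ is a $\pi$-group, then $X=HA$, so the class of $H\cap A$ is invariant. Conversely, if the class of a $\pi$-Hall subgroup $L$ of $A$ is invariant, then $X=AN_X(L)$. The $\pi$-Hall subgroups of $X$ meeting $A$ in $L$ are the preimages of the complements to $N_A(L)/L$ in $N_X(L)/L$. They exist and are conjugate by the Schur--Zassenhaus theorem. For the inequality, apply this to the preimages of the $\pi$-Hall subgroups of $X/A$.
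\end{proof}

\begin{Lemma}[{\cite[Theorem~1.1]{RV}}]\label{Nine}
If $S$ is simple, then $k_\pi(S)\in\{0,1,2,3,4,9\}$. If $2\notin\pi$, then $k_\pi(S)\le1$.
\end{Lemma}

The next lemma collects what we need from the classification of Hall subgroups. See \cite{Survey} for a survey.

\begin{Lemma}\label{Structure}
Let $H$ be a proper nontrivial $\pi$-Hall subgroup of a nonabelian simple group $S$, and let $\rho=\pi\cap\pi(S)$.
\begin{itemize}
\item[\rm(a)] If $\{2,3\}\not\subseteq\rho$, then $H$ has a Sylow tower. In particular, $H$ has a nontrivial normal Sylow subgroup.
\item[\rm(b)] If $S=\Alt_d$ and $d\ge9$, then $H$ is a Sylow subgroup or a point stabilizer.
\item[\rm(c)] If $S$ is of Lie type in characteristic $p\in\pi$, then $H$ is parabolic or lies in a Borel subgroup.
\item[\rm(d)] If $S$ is a large classical group, $p\notin\pi$, and $\{2,3\}\not\subseteq\rho$, then $H$ has a normal abelian $(\rho\setminus\{\min\rho\})$-Hall subgroup.
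\item[\rm(e)] If $S$ is a large classical group, $p\notin\pi$, and $2,3\in\pi$, then there is a decomposition
\begin{equation}\label{dec}
V=V_0\perp V_1\perp\dots\perp V_b
\end{equation}
into nondegenerate subspaces such that $H$ fixes $V_0$ and permutes $V_1,\dots,V_b$. Here $\dim V_0\le2$, and $V_1,\dots,V_b$ are isometric. They have dimension $1$ or $2$ if $V$ is linear or unitary, and dimension $2$ otherwise.
\item[\rm(f)] If $S\in D_\pi$ and $|\rho|\ge2$, then $\{2,3\}\not\subseteq\rho$ and $S$ is not alternating. If moreover $S$ is a large classical group and $p\in\pi$, then $2\notin\pi$ and $H$ lies in a Borel subgroup.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a) see \cite[Theorem~B]{Gr87} and \cite[Lemma~5.1 and Theorem~5.2]{RV06}, and also \cite{Survey}. For (b) see \cite[Lemma~2.3]{RV}, and for (c) see \cite[Theorem~3.3]{Rev99}. Statement (d) follows from \cite[Theorems~4.6 and~4.8]{Gr95} if $2\notin\pi$, and from \cite[Theorem~5.2]{RV06} if $2\in\pi$. Statement (e) is part of \cite[Lemmas~4.3, 4.4, and~6.7]{RV}; the other subgroups listed there occur in dimension at most $12$. Statement (f) is read off from the list of simple $D_\pi$-groups in \cite{Rev08}.
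\end{proof}

\begin{Lemma}[{\cite{K85,K90,KL,LM}}]\label{Tools}
For a section $X$, the following can be found in polynomial time:
\begin{itemize}
\item[\rm(a)] orders, membership, normal closures, intersections with normal subgroups, centralizers of normal subgroups, and images and preimages under homomorphisms; for an action on a set of polynomial size, the orbits, pointwise stabilizers, and an element mapping one given tuple of points to another, if there is one;
\item[\rm(b)] a chief series through a given normal subgroup, the simple factors of a nonabelian chief factor, and a complement to an abelian minimal normal subgroup whose order is coprime to its index;
\item[\rm(c)] a Sylow $r$-subgroup containing a given $r$-subgroup, an element conjugating one Sylow $r$-subgroup to another, and $N_X(R)$ for a Sylow subgroup $R$ of a normal subgroup of $X$.
\end{itemize}
Furthermore,
\begin{itemize}
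\item[\rm(d)] given $W,G_1,G_2\le\Sym_n$ with $W$ solvable, in polynomial time one can find $N_W(G_1)$, and find $w\in W$ with $G_1^w=G_2$ or show that there is none.
\end{itemize}
\end{Lemma}

The second half of (d) follows from the first by normalizing $G_1\times G_2$ in $W\wr\Sym_2$. We use (a)--(c) without further reference.

\begin{Lemma}\label{Recognition}
There is an absolute constant $c$ such that the following statements hold for every nonabelian simple section $S$:
\begin{itemize}
\item[\rm(a)] the isomorphism type of $S$ can be found in polynomial time, and $|S|\le n^c$ if $S$ is small;
\item[\rm(b)] if $S$ is large, then in polynomial time one can construct an isomorphism from $S$ to $\Alt_d$, where $d\le n$, or to $\mathrm{P}\Omega(V)$, where $V$ is given with a basis and its form and $|V|\le n^c$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $S=G/N$ and let $G_i$ be the pointwise stabilizer of $\{1,\dots,i\}$ in $G$. If $i$ is minimal with $G_iN\ne G$, then $S$ acts faithfully on the at most $n$ cosets of $G_iN$. For simple permutation groups the statements are due to Kantor \cite{K85}; see also \cite{KLM}. He constructs the natural action when $|S|\ge n^8$. When $|S|<n^8$, an isomorphism is found by trying all images of a generating pair.
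\end{proof}

The following form of the Schur--Zassenhaus theorem is known \cite{KT,KL}.

\begin{Lemma}\label{SZ}
A complement to a normal Hall subgroup $B$ of a section $X$ can be found in polynomial time.
\end{Lemma}

\begin{proof}
If $B\ne1$, take a chief factor $B/C$ of $X$. If it is abelian, let $Y/C$ be a complement to it in $X/C$. Otherwise let $Y=N_X(R)$, where $R$ is a Sylow $r$-subgroup of $B$ and $r\in\pi(B/C)$. In both cases $Y<X=YB$. Repeat with $Y$ and $Y\cap B$.
\end{proof}

\section{Conjugacy and normalizers of Hall subgroups}

\begin{Lemma}\label{Conj}
Let $H_1,H_2$ be $\pi$-Hall subgroups of a section $X$. In polynomial time one can find $N_X(H_1)$, and find $x\in X$ with $H_1^x=H_2$ or show that there is none.
\end{Lemma}

\begin{proof}
Suppose first that $2\in\pi$. Let $X=G/N$ and $H_i=G_i/N$, so that $|G:G_i|$ is odd. After conjugating $G_2$ we may assume that $G_1$ and $G_2$ contain the same Sylow $2$-subgroup $P$ of $G$. The group $W=N_G(P)$ is solvable by the Odd Order Theorem. If $G_1^g=G_2$, then $P^{gh}=P$ for some $h\in G_2$, so $G_1$ and $G_2$ are conjugate under $W$. Likewise $N_G(G_1)=N_W(G_1)G_1$. Now apply Lemma~\ref{Tools}(d).

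Suppose that $2\notin\pi$. If $X$ is a $\pi'$-group, there is nothing to do. Otherwise let $A$ be the smallest term of a chief series that is not a $\pi'$-group, and let $B$ be the term below it. Then $H_i\cap A$ is isomorphic to a $\pi$-Hall subgroup of $A/B$, and $A/B$ is a direct power of a simple group. By Lemmas~\ref{Nine} and~\ref{Structure}(a), there is a prime $r$ such that both $H_i\cap A$ have a nontrivial normal Sylow $r$-subgroup $R_i$. We find $r$ by trial.

The $R_i$ are Sylow subgroups of $A$, so after conjugating $H_2$ we may assume that $R_1=R_2=R$. Since $R$ is characteristic in $H_i\cap A$, we have $N_X(H_i)\le N_X(R)$. Both problems are thus reduced to the same problems for $H_1/R$ and $H_2/R$ in the smaller section $N_X(R)/R$.
\end{proof}

\section{Hall subgroups in extensions}

We call a class $\mathcal S$ of nonabelian simple groups \emph{tractable} if, given $\pi$ and a section $S\in\mathcal S$, one can find representatives of all classes of $\pi$-Hall subgroups of $S$ in polynomial time.

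\begin{Lemma}\label{Reduction}
Let $\mathcal S$ be tractable, and let $X$ be a section whose nonabelian composition factors lie in $\mathcal S$. Then $\min\{m,k_\pi(X)\}$ pairwise nonconjugate $\pi$-Hall subgroups of $X$ can be found in time polynomial in $n$ and $m$.
\end{Lemma}

\begin{proof}
We work down a chief series. Let $Y$ be a quotient of $X$ and $A$ a minimal normal subgroup of $Y$. Suppose that we have a list $\mathcal L$ of $\min\{m,k_\pi(Y/A)\}\ge1$ nonconjugate $\pi$-Hall subgroups of $Y/A$. We either produce such a list for $Y$ or show that $X\notin E_\pi$.

Fix $M/A\in\mathcal L$. The $\pi$-Hall subgroups of $M$ are the $\pi$-Hall subgroups of $Y$ with image $M/A$. Suppose that they meet $k_M$ classes of $Y$. We first show how to find $\min\{m,k_M\}$ of them that are pairwise nonconjugate in $Y$.

If $A$ is abelian, then $k_M=1$. We take $M$ itself if $A$ is a $\pi$-group, and use Lemma~\ref{SZ} otherwise.

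Let $A=S_1\times\dots\times S_u$ with $S_j$ nonabelian simple. Let $\mathcal C_j$ be the set of classes of $\pi$-Hall subgroups of $S_j$. We can find their representatives, and $|\mathcal C_j|\le9$ by Lemma~\ref{Nine}. By Lemma~\ref{Conj} we can compute the action of $M$ on the disjoint union of the $\mathcal C_j$. The classes of $\pi$-Hall subgroups of $A$ form the set $\mathcal C_1\times\dots\times\mathcal C_u$. Let $\Sigma$ be the subset of $M$-invariant classes. Then
$$\Sigma=\prod_\Delta\Sigma_\Delta,$$
where $\Delta$ runs through the $M$-orbits on $\{S_1,\dots,S_u\}$ and $\Sigma_\Delta$ is the set of $M$-orbits of length $|\Delta|$ on $\bigsqcup_{S_j\in\Delta}\mathcal C_j$. The sets $\Sigma_\Delta$ have size at most $9$, and we compute them. If one of them is empty, then $k_M=0$ by Lemma~\ref{Basic}(b).

Given $\alpha\in\Sigma$, we construct a corresponding $\pi$-Hall subgroup $H_\alpha$ of $M$ as follows. Choose $L\in\alpha$. For every generator $x$ of $M$, find $a_x\in A$ with $L^{xa_x}=L$ by Lemma~\ref{Conj}. Let $Z$ be generated by $L$ and all the $xa_x$. Then $ZA=M$, and $(Z\cap A)/L$ is a normal $\pi'$-Hall subgroup of $Z/L$. Let $H_\alpha/L$ be a complement to it.

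If $H_\alpha^y=H_\beta$, then $y$ normalizes $M=H_\alpha A=H_\beta A$ and $\alpha^y=\beta$. The converse, up to conjugation in $M$, holds by Lemma~\ref{Basic}(b). So $\alpha$ and $\beta$ lie in the same $N_Y(M)$-orbit if and only if $H_\alpha$ and $H_\beta$ are conjugate in $Y$. Lemma~\ref{Conj} tests this.

Join two elements of $\Sigma$ if they differ in exactly one coordinate $\Delta$. This graph is connected and has valency at most $8u$, and $N_Y(M)$ acts on it by automorphisms. Start a list with any vertex. Process each listed vertex once: examine its neighbours in turn, and append every neighbour whose orbit is not yet represented. Stop when the list has $m$ members or all members have been processed. In the latter case the union of the represented orbits is closed under adjacency, so it equals $\Sigma$. Thus we obtain $\min\{m,k_M\}$ subgroups with at most $8um^2$ conjugacy tests.

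Do this for all $M/A\in\mathcal L$. If some $k_M$ is zero, then $Y\notin E_\pi$ by Lemma~\ref{Basic}(c), and so $X\notin E_\pi$. Otherwise every member of $\mathcal L$ contributes at least one subgroup, and subgroups coming from different members are nonconjugate. If there are at least $m$ subgroups in all, keep $m$ of them. If there are fewer, then $|\mathcal L|<m$ and every $k_M<m$. In that case $\mathcal L$ represents all classes of $Y/A$, and we have found all classes of~$Y$.
\end{proof}

\section{Hall subgroups in simple groups}

\begin{Lemma}\label{Simple}
The class of all nonabelian simple groups is tractable.
\end{Lemma}

\begin{proof}
It suffices to construct in polynomial time a list of subgroups of $S$ that contains a conjugate of every $\pi$-Hall subgroup $H$. We then discard the members of the wrong order and remove repetitions by Lemma~\ref{Conj}. Put $1$ and $S$ on the list, assume that $1<H<S$, and identify $S$ by Lemma~\ref{Recognition}.

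\emph{Case 1: $S$ is not of Lie type.} Apart from finitely many groups, $S=\Alt_d$ with $d\ge9$. By Lemma~\ref{Structure}(b), it is enough to list a Sylow subgroup for each prime and a point stabilizer.

\emph{Case 2: $S$ is of Lie type and $p\in\pi$.} By Lemma~\ref{Structure}(c), it is enough to list a $\pi$-Hall subgroup of a Borel subgroup $B$ and all parabolic subgroups containing $B$. The former is found by Lemma~\ref{Reduction} with $\mathcal S=\varnothing$. If $S$ is small, we obtain $B$ as a Sylow normalizer. Each parabolic subgroup containing $B$ is generated by $B$ and at most $11$ elements, and we try all choices. If $S$ is large, there are at most $2^{\dim V}\le|V|$ such subgroups, and we write down their generators in a standard basis of $V$.

\emph{Case 3: $S$ is small of Lie type and $p\notin\pi$.} The adjoint representation embeds $S$ into $\mathrm{GL}_{248}(\overline{\F}_p)$, and $H$ is completely reducible by Maschke's theorem. A finite completely reducible linear group of degree $d$ is generated by at most $3d/2$ elements \cite{KR}. So we list all subgroups generated by $372$ elements of~$S$.

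These cases show that the class $\mathcal S_0$ of all small and all alternating simple groups is tractable. From now on $S$ is a large classical group and $p\notin\pi$.

\emph{Case 4: $\{2,3\}\not\subseteq\pi$.} Let $r_1<\dots<r_h$ be the primes of $\pi\cap\pi(S)$. Put $L_{h+1}=1$ and, for $i=h,\dots,1$, let $L_i/L_{i+1}$ be a Sylow $r_i$-subgroup of $N_S(L_{i+1})/L_{i+1}$. As $L_{i+1}$ is characteristic in $L_i$, the group $N_S(L_i)/L_{i+1}$ is a Sylow normalizer in that section, so all these groups can be computed. By Lemma~\ref{Structure}(d), $H$ has an ordered Sylow tower. Sylow's theorem and induction show that $L_i$ is conjugate to the $\{r_i,\dots,r_h\}$-Hall subgroup of $H$. So we list $L_1$.

\emph{Case 5: $2,3\in\pi$.} By Lemma~\ref{Structure}(e), $H$ stabilizes a decomposition \eqref{dec}. There are boundedly many choices for $b$ and the isometry type of $V_1$. By Witt's lemma, each choice gives at most one $I(V)$-orbit of decompositions. We find a representative by choosing $V_1,V_2,\dots$ in turn among the subspaces spanned by at most two vectors.

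Each of these orbits is an $\Omega(V)$-orbit, because $I(V)=I(V_1)\Omega(V)$. Indeed, in the linear and unitary cases $I(V_1)$ realizes all determinants, and in the symplectic case $I(V)=\Omega(V)$. In the orthogonal case $q$ is odd and $\dim V_1=2$, so $I(V_1)$ contains reflections of both spinor norms.

For each representative, intersect $I(V_0)\times(I(V_1)\wr\Sym_b)$ with $\Omega(V)$, regarding both as permutation groups on $V$. Let $M$ be the image of the intersection in $S$. Then a conjugate of $H$ is a $\pi$-Hall subgroup of one of these groups $M$. Each $M$ has at most $d+1$ nonabelian composition factors, where $d=\dim V$. They are isomorphic to $\PSL_2(q)$ or $\Alt_b$, and so lie in $\mathcal S_0$. Lemmas~\ref{Basic}(b) and~\ref{Nine} give
$$k_\pi(M)\le9^{d+1}\le9|V|^4\le9n^{4c}.$$
Hence Lemma~\ref{Reduction}, with $\mathcal S=\mathcal S_0$ and $m=9|V|^4$, finds representatives of all classes of $\pi$-Hall subgroups of $M$ in polynomial time. We put them on the list.
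\end{proof}

\section{Invariant Sylow subgroups in simple $D_\pi$-groups}

\begin{Lemma}\label{OnePrime}
Let $X_1$ be a normal Hall subgroup of a section $X$, and let $\sigma$ be a set of primes with $|\sigma\cap\pi(X_1)|\le1$. Suppose that $X=X_1K$ for a $\sigma$-subgroup $K$. Then $X\in C_\sigma$, and a $\sigma$-Hall subgroup containing $K$ can be found in polynomial time.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{Basic}(b). If $X_1$ is a $\sigma'$-group, then $K$ is itself a $\sigma$-Hall subgroup, so let $\sigma\cap\pi(X_1)=\{r\}$. By Lemma~\ref{SZ}, write $K=Q\rtimes F$ with $Q=K\cap X_1$. It is enough to show how to enlarge an $F$-invariant $r$-subgroup $Q$ of $X_1$ that is not a Sylow subgroup.

Take a Sylow $r$-subgroup $R>Q$ of $X_1$, and find $N_R(Q)$ by Lemma~\ref{Tools}(d). Put $Y=\langle N_R(Q),F\rangle$ and $Y_1=Y\cap X_1$. Since $Q\unlhd Y$ and $N_R(Q)>Q$, every Sylow $r$-subgroup of $Y_1$ contains $Q$ properly. Let $R_1$ be one of them. By the Frattini argument and Lemma~\ref{SZ}, we find a complement $F_1\le N_Y(R_1)$ to $Y_1$ in $Y$. The Hall subgroups $F_1$ and $F$ of $Y$ are conjugate, and Lemma~\ref{Conj} gives $y\in Y$ with $F_1^y=F$. Replace $Q$ by $R_1^y$.
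\end{proof}

We need two results of G.~Glauberman.
\begin{itemize}
\item[(G1)] Let $P$ be a Sylow subgroup of $G$, and let $T\le P$ be abelian and strongly closed in $P$ with respect to $G$. If $Q\le P$ and $Q^g\le P$, then $g\in C_G(Q)N_G(T)$. See \cite[Theorem~6.1]{Gl} or \cite[Corollary~I.4.7]{AKO}.
\item[(G2)] Let a solvable group $Q$ act on a group $C$ of coprime order, and let $C\rtimes Q$ act on a set on which $C$ is transitive. Then the fixed points of $Q$ form a single $C_C(Q)$-orbit. See \cite[Lemma~3.24]{Is}.
\end{itemize}

\begin{Lemma}\label{Transitive}
Let $\tau$ be a set of primes, and let $S$ and $D$ be subgroups of some group, where $D$ is a $\tau$-group normalizing $S$. Let $T$ and $U$ be $D$-invariant abelian $\tau$-Hall subgroups of $S$ such that $TD$ and $UD$ have ordered Sylow towers. Then $T$ and $U$ are conjugate under $C_S(D)$.
\end{Lemma}

\begin{proof}
We may assume that $\tau$ is finite and use induction on $|\tau|$. The case $\tau=\varnothing$ is trivial. Let $t=\min\tau$. Write $T=T_t\times T_1$, $U=U_t\times U_1$, and $D=D_1\rtimes Q$, where $T_t$, $U_t$, and $Q$ are Sylow $t$-subgroups. The group $D_1$ lies in the normal $t$-complement of $TD$, and $T_t\unlhd TD$. So $D_1$ centralizes $T_t$, and similarly $U_t$. Hence $T_t$ and $U_t$ belong to the set $\Lambda$ of $Q$-invariant Sylow $t$-subgroups of $C=C_S(D_1)$.

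Put $G=CQ$. Then $P=T_tQ$ is a Sylow $t$-subgroup of $G$, and $T_t=P\cap C$ is strongly closed in $P$. If $R\in\Lambda$, then $(RQ)^g=P$ for some $g\in G$, whence $R^g=T_t$. By (G1), $g\in C_G(Q)N_G(T_t)$. So $C_G(Q)$ is transitive on $\Lambda$.

Let $Q_0$ be a Sylow $t$-subgroup of $C_G(Q)$. Then $C_G(Q)=Q_0C_C(Q)$. Also $Q_0$ fixes a point of $\Lambda$, since $QQ_0$ lies in a Sylow $t$-subgroup of $G$. Therefore $C_C(Q)=C_S(D)$ is transitive on $\Lambda$, and we may assume that $T_t=U_t$.

By Burnside's theorem, $C_S(T_t)=T_t\times S_1$, where $S_1$ is a $D$-invariant $t'$-group containing $T_1$ and $U_1$. By induction, $U_1$ lies in the orbit of $T_1$ under $C_{S_1}(D_1)$. The group $Q$ acts on this orbit and fixes $T_1$ and $U_1$. By (G2), they are conjugate by an element of $C_{S_1}(D)$. This element maps $T$ to $U$.
\end{proof}

Let $S$ be a large classical group. Then $\Aut(S)=\widehat S\rtimes\Psi$, where $\widehat S$ is the group of inner-diagonal automorphisms, $\widehat S/S$ and $\Psi$ are abelian, and $\pi(\widehat S)=\pi(S)$. The elements of odd order in $\Psi$ form a cyclic group of field automorphisms \cite[\S2.5]{GLS}. In particular, $\Aut(S)$ has a normal $\pi(S)$-Hall subgroup.

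\begin{Lemma}\label{Tower}
Let $S\in D_\pi$ be a large classical group with $p\notin\pi$. Suppose that $\pi\cap\pi(S)=\{r_1<\dots<r_h\}$ with $h\ge2$, and put $\rho_i=\{r_i,\dots,r_h\}$. Then the following statements hold:
\begin{itemize}
\item[\rm(a)] every $\pi$-subgroup of $\Aut(S)$ has a normal $\rho_i$-Hall subgroup for each $i$;
\item[\rm(b)] every $\rho_2$-subgroup of $S$ is abelian, and every $\rho_2$-subgroup of $\Aut(S)$ has order at most $|V|^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
(b) The first claim follows from $D_\pi$ and Lemma~\ref{Structure}(d),~(f). An odd prime $s$ divides $|\widehat S:S|$ or $|Z(\Omega(V))|$ only if $S=\PSL^\pm_d(q)$ and $s$ divides $(d,q\mp1)$. In that case the Sylow $s$-subgroups of $S$ are nonabelian, since $d\ge13$. So no prime of $\rho_2$ divides these numbers. Hence a $\rho_2$-subgroup of $S$ lifts to an abelian $p'$-subgroup of $\Omega(V)$, which has order at most $|V|$. The $\rho_2$-part of $|\Out(S)|$ is at most $\log_pq\le|V|$.

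(a) Let $S^*/S$ and $\Psi^*$ be the $\pi$-Hall subgroups of $\widehat S/S$ and $\Psi$, and put $X^*=S^*\Psi^*$. Since $\Out(S)$ is solvable, every $\pi$-subgroup of $\Aut(S)$ is conjugate to a subgroup of $X^*$. By Lemma~\ref{Basic}(d), $X^*\in D_\pi$. So it suffices to consider a $\pi$-Hall subgroup $H$ of $X^*$. It is solvable and has a normal $\rho_1$-Hall subgroup.

Let $r<s$ be primes of $\rho_1$, and let $\langle\varphi\rangle$ be the Sylow $s$-subgroup of $\Psi$. Put $e=|\varphi|$ and $q=q_0^e$. Then $C_{\widehat S}(\varphi)$ is the group of the same type as $\widehat S$ over $\F_{q_0}$. As $e$ is odd, the order formulas show that $|\widehat S:C_{\widehat S}(\varphi)|$ is a power of $p$ times a product of numbers $(a^e-1)/(a-1)$ with $a=\pm q_0^j$. None of these is divisible by $r$. Indeed, if $a\equiv1\pmod r$, the number is congruent to $e$ modulo $r$. Otherwise $a^e\not\equiv1\pmod r$, because $(e,r-1)=1$.

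Since $S^*\unlhd\widehat S$ and $\Psi$ is abelian, it follows that $\varphi$ centralizes a Sylow $r$-subgroup $R$ of $X^*$. By $D_\pi$ we may assume that $R\langle\varphi\rangle\le H$. Let $T$ be the normal Sylow $s$-subgroup of $H\cap S$. Then $T\langle\varphi\rangle$ is a Sylow $s$-subgroup of $H$ normalized by $R$. As $H$ is solvable, each of its $\{r,s\}$-Hall subgroups has a normal Sylow $s$-subgroup. Applying this to the members of a Sylow basis, we see that the $\rho_1$-Hall subgroup of $H$ has an ordered Sylow tower. The terms of the tower are characteristic in it, and so are normal in~$H$.
\end{proof}

\begin{Lemma}\label{Invariant}
Let $X=SK$ be a section, where $K$ is a $\pi$-subgroup and $S\unlhd X$ is a nonabelian simple $D_\pi$-group that is neither a $\pi$- nor a $\pi'$-group. There is a prime $t\in\pi\cap\pi(S)$, depending only on $\pi$ and the isomorphism type of $S$, such that the $\pi$-Hall subgroups of $S$ have a normal Sylow $t$-subgroup, and such that $t$ and a $K$-invariant Sylow $t$-subgroup of $S$ can be found in polynomial time.
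\end{Lemma}

\begin{proof}
Factoring out $C_X(S)$, we may assume that $X\le\Aut(S)$. By Lemma~\ref{Basic}(d), $X\in D_\pi$, so $K$ normalizes a $\pi$-Hall subgroup of $S$. Put $\rho=\pi\cap\pi(S)$. By Lemma~\ref{Structure}(f), one of the following cases occurs.

\emph{Case 1: $S$ is small.} By Lemma~\ref{Structure}(a),~(f), a $\pi$-Hall subgroup of $S$ has a nontrivial normal Sylow $t$-subgroup for some $t$. Find the largest such $t$ by using Lemma~\ref{Simple}, and test all Sylow $t$-subgroups of $S$.

\emph{Case 2: $S$ is large and $\rho=\{t\}$.} Apply Lemma~\ref{OnePrime} to the normal $\pi(S)$-Hall subgroup of $X$, and intersect the resulting subgroup with $S$.

\emph{Case 3: $S$ is a large classical group, $|\rho|\ge2$, and $p\in\pi$.} Take $t=p$. By Lemma~\ref{Structure}(f), $K$ has odd order and normalizes a Borel subgroup. So $K$ acts on the subspaces of $V$, and we compute its action on singular points from its action on their stabilizers in $S$. A Borel subgroup fixes one or two maximal chains of totally singular subspaces. Hence $K$ fixes such a chain $(W_j)$.

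Let $U$ be any $K$-invariant totally singular subspace. The subspaces $U+(W_j\cap U^\perp)$ are $K$-invariant and totally singular. They lead from $U$ to a maximal totally singular subspace in steps of dimension at most $1$. So, unless $U$ is maximal, it has a $K$-invariant totally singular extension by one vector, which we find by trial. In this way we build a $K$-invariant maximal chain. Its stabilizer in $S$ is a Borel subgroup, and we compute it one term at a time, each orbit having length at most $|V|$. The Sylow $p$-subgroup of this stabilizer is $K$-invariant.

\emph{Case 4: $S$ is a large classical group, $|\rho|\ge2$, and $p\notin\pi$.} Use the notation of Lemma~\ref{Tower}, put $\rho_{h+1}=\varnothing$, and take $t=r_h$. Let $K_i$ be the normal $\rho_i$-Hall subgroup of $K$. For $i=h,\dots,1$ we perform the following step.

Its input is a $\rho_{i+1}$-Hall subgroup $L$ of $X$ containing $D=K_{i+1}$; initially $L=1$. Put $K'=K_i$ and $\sigma=\{r_i\}$ if $i>1$, and put $K'=K$ and $\sigma=\pi\setminus\rho_2$ if $i=1$. Thus $K'/D$ is a $\sigma$-group. Let $\Lambda$ be the set of $\rho_{i+1}$-Hall subgroups of $X$ containing $D$. We find a member of $\Lambda$ normalized by $K'$.

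Since $X=SK$, every $L'\in\Lambda$ equals $(L'\cap S)D$. By Lemmas~\ref{Transitive} and~\ref{Tower}, $C_S(D)$ is transitive on $\Lambda$. So $M=C_X(D)K'$ is transitive on $\Lambda$. We do not compute $M$, but only the stabilizer $M_0=N_M(L)$.

Lemma~\ref{Conj} gives $N_X(L)$. This group acts on the set of elements of $L$, which has polynomial size by Lemma~\ref{Tower}(b). From this action we find $C_{N_X(L)}(D)$ and, for each generator $k$ of $K'$, an element $x_k\in N_X(L)$ that acts on $D$ in the same way as $k$. Such an element exists, because $L^{kc}=L$ for some $c\in C_S(D)$. The group $M_0$ is generated by $C_{N_X(L)}(D)$ and the elements~$x_k$.

Put $Y=\langle M_0,K'\rangle\le M$. Both $M/D$ and $Y/D$ satisfy $C_\sigma$, and we can find a $\sigma$-Hall subgroup $J/D$ of $Y/D$ containing $K'/D$. For $i>1$ this is Sylow's theorem. For $i=1$ it is Lemma~\ref{OnePrime}, applied to the normal $\pi(S)$-Hall subgroups of $M/D$ and $Y/D$.

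The preimage of a $\sigma$-Hall subgroup of $M/D$ is a $\pi$-group, so it lies in a $\pi$-Hall subgroup of $X$. It normalizes the normal $\rho_{i+1}$-Hall subgroup of the latter, and this subgroup belongs to $\Lambda$. By transitivity, $M_0/D$ contains a $\sigma$-Hall subgroup of $M/D$. Using Lemmas~\ref{Reduction} and~\ref{Simple}, find a $\sigma$-Hall subgroup $J_0/D$ of $M_0/D$. It is then a $\sigma$-Hall subgroup of $Y/D$ as well, and Lemma~\ref{Conj} gives $y\in Y$ with $J_0^y=J$. Now $K'\le M_0^y$, so $K'$ normalizes $L^y\in\Lambda$.

If $i>1$, let $R$ be a Sylow $r_i$-subgroup of $N_X(L^y)$ containing a Sylow $r_i$-subgroup of $K_i$. By $D_\pi$ and Lemma~\ref{Tower}(a), $N_X(L^y)$ contains a $\pi$-Hall subgroup of $X$. So $L^yR$ is a $\rho_i$-Hall subgroup of $X$ containing $K_i$, and it is the input for the next step. If $i=1$, then $L^y\cap S$ is a $K$-invariant abelian $\rho_2$-Hall subgroup of $S$, and we return its Sylow $t$-subgroup.
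\end{proof}

\section{Proof of Theorem 1.1}

Statement (b) is Lemma~\ref{Conj}. Statement (c) follows from Lemmas~\ref{Reduction} and~\ref{Simple}, and (a) is its case $m=1$. It remains to prove (d). Let $K$ be a $\pi$-subgroup of $X\in D_\pi$, and find a chief series $1=X_0<\dots<X_l=X$.

Suppose that some factor $A=X_i/X_{i-1}$ is neither a $\pi$- nor a $\pi'$-group. Then $A=S_1\times\dots\times S_u$, where the $S_j$ are isomorphic nonabelian simple groups, and $S_j\in D_\pi$ by Lemma~\ref{Basic}(d). For one factor $S_j$ in each $K$-orbit, find an $N_K(S_j)$-invariant Sylow $t$-subgroup of $S_j$ by Lemma~\ref{Invariant}. The product of all $K$-conjugates of these subgroups is a $K$-invariant Sylow $t$-subgroup $R$ of $A$.

Let $M/X_{i-1}$ be the normalizer of $R$ in $X/X_{i-1}$. Then $K\le M<X$. The image in $X/X_{i-1}$ of a $\pi$-Hall subgroup $H$ of $X$ meets $A$ in a group with a normal Sylow $t$-subgroup, so $H$ normalizes a conjugate of $R$. Thus $M$ contains a $\pi$-Hall subgroup of $X$, and $M\in D_\pi$ by Lemma~\ref{Basic}(e). Replace $X$ by $M$ and start again.

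After at most $\log_2n!$ replacements, every chief factor is a $\pi$- or a $\pi'$-group. Find a $\pi$-Hall subgroup $H$ of $X$. For $i=l,\dots,1$ we pass from $K\le HX_i$ to $K\le HX_{i-1}$ as follows. Use bars for images in $X/X_{i-1}$, and put $A=X_i/X_{i-1}$. If $A$ is a $\pi$-group, then $HX_i=HX_{i-1}$. Otherwise $\overline K$ and $\overline H\cap\overline KA$ are $\pi$-Hall subgroups of $\overline KA$, and they are conjugate by the Schur--Zassenhaus theorem. Find a conjugating element by Lemma~\ref{Conj} and replace $H$ by the corresponding conjugate. At the end $K\le H$. \qed

\section{Proof of Theorem 1.3}

We combine Example~\ref{Ex} with an encoding of graph colourings. The hardness of counting the orbits of a permutation group on strings goes back to L.~A.~Goldberg \cite{Gold}; we need a version in which the acting group is a $\pi'$-group.

Fix a permutation group $Z$ with $k=k_\pi(Z)\ge2$. Then $2\in\pi$ by \cite[Theorem~A]{Gr87}, and $Z$ is not a $\pi$-group. So we may fix a prime $\ell\ge3$ outside $\pi$. Deciding whether a graph has a proper $\ell$-colouring is NP-complete \cite{GJ}, and counting such colourings is $\#$P-hard \cite{JVW}.

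Let $\Gamma$ be a graph with $v$ vertices and a nonempty set $E$ of arbitrarily oriented edges; parallel edges are allowed. For a map $f$ from the vertices to $\F_\ell$ and an edge $e$ from $a$ to $b$, put $\partial f(e)=f(b)-f(a)$. Define permutations of $\Delta=E\times\F_\ell$ by
$$g_f:(e,x)\mapsto(e,x+\partial f(e)),\qquad \iota:(e,x)\mapsto(e,-x).$$
The map $f\mapsto g_f$ is a homomorphism onto an elementary abelian $\ell$-group $Q$, and $\iota$ inverts $Q$. Generators of $Z\wr Q$ and $Z\wr(Q\langle\iota\rangle)$ can be written down in polynomial time.

(a) Let $\Gamma$ be obtained from a given graph $\Gamma_0$ on $v$ vertices by replacing every edge with $v$ parallel edges. Let $a_j$ be the number of $\ell$-colourings of $\Gamma_0$ with exactly $j$ monochromatic edges. For such a colouring $f$, the permutation $g_f$ has $|E|+(\ell-1)vj$ cycles. Example~\ref{Ex} and the orbit-counting lemma give
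$$\ell^{v}k^{-|E|}\,k_\pi(Z\wr Q)=\sum_j a_jz^j,\qquad\text{where } z=k^{(\ell-1)v}.$$
Since $2^{\ell-1}>\ell$, we have $a_0\le\ell^v<z$. So the number $a_0$ of proper colourings of $\Gamma_0$ is the remainder of the left-hand side modulo $z$.

(b) Now let $\Gamma$ be the given graph and $G=Z\wr(Q\langle\iota\rangle)$. Let $U$ and $U'$ be nonconjugate $\pi$-Hall subgroups of $Z$. Then $U\wr\langle\iota\rangle$ is a $\pi$-Hall subgroup of $G$, so $G\in E_\pi$. Let $K$ be the subgroup of the base group with component $U$ at each point $(e,1)$, component $U'$ at each point $(e,-1)$, and trivial components elsewhere. We claim that $K$ lies in a $\pi$-Hall subgroup of $G$ if and only if $\Gamma$ has a proper $\ell$-colouring.

The $\pi$-Hall subgroups of $Q\langle\iota\rangle$ are generated by the involutions
$$y_f=\iota g_f:(e,x)\mapsto(e,\partial f(e)-x).$$
The points $(e,1)$ and $(e,-1)$ lie in the same $\langle y_f\rangle$-orbit exactly when $\partial f(e)=0$.

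Suppose that $K$ lies in a $\pi$-Hall subgroup $H$ whose image in $Q\langle\iota\rangle$ is $\langle y_f\rangle$. Then $H$ meets the copies of $Z$ at $(e,1)$ and $(e,-1)$ in $U$ and $U'$. If $y_f$ interchanged these points, then $U$ and $U'$ would be conjugate in $Z$. So $f$ is a proper colouring.

Conversely, let $f$ be proper. Place $U'$ at all points of the $\langle y_f\rangle$-orbits of the points $(e,-1)$, and place $U$ at all other points. The direct product of these subgroups contains $K$ and is normalized by $y_f$. Together with $y_f$ it generates a $\pi$-Hall subgroup of $G$. This proves the claim, and hence NP-hardness. For finite $\pi$ the problem is in NP, since generators of a $\pi$-Hall subgroup containing $K$ form a certificate. \qed

\section{Proof of Corollary 1.4}

Apply Theorem~\ref{Main}(c) with $m=2$. The output is nonempty if and only if $X\in E_\pi$, and it has exactly one member if and only if $X\in C_\pi$.

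For the last statement, test whether $X\in E_{\sigma_i}$ for every $\sigma_i\in\sigma$. If some test fails, then no subgroup of $X$ is $\sigma$-permutable. Otherwise, by \cite[Lemma~8]{Mur2}, $\sigma$-permutability in $X$ coincides with the property called $\sigma$-$p$-permutability in \cite{Mur2}. That property can be tested in polynomial time in every section by \cite[Theorem~2(3)]{Mur2}. \qed

\end{document}
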